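# LOCAL ERGODICITY IN HAMILTONIAN SYSTEMS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local ergodic theorem of Liverani and Wojtkowski by showing that the difference quotients of an invariant function tend to zero in $L^1$. The proof applies at every strictly monotone point, also when the map is discontinuous.

**CONTENTS**

0. Introduction
1. A model problem
2. Sectors and monotone maps
3. The hypotheses and the Main Theorem
4. The neighborhood and its coordinates
5. Unstable discs in the neighborhood
6. Local ergodicity: the smooth case
7. Local ergodicity: the discontinuous case
8. Proof of the Tail Bound

## §0. INTRODUCTION

Hopf [H] derived ergodicity from two facts: time averages are constant on stable and unstable manifolds, and these manifolds link nearby points. For nonuniformly hyperbolic or discontinuous maps the manifolds still exist almost everywhere, by the work of Pesin [P] and of Katok and Strelcyn [KS]. But they can be arbitrarily short, and Hopf's argument yields only ergodic components of positive measure.

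Sinai [S] found a way to show that a whole neighborhood lies in one component. His method was developed for semidispersing billiards in [CS] and [KSS], and given abstract forms by Chernov [Ch] and by Liverani and Wojtkowski [LW]. The theorem of [LW] concerns symplectic maps which preserve a field of sectors. Its smooth case goes back to Burns and Gerber [BG] and Katok [K]. Del Magno and Markarian [DM] extended the theorem while keeping the scheme of its proof, and their version was recently adapted to lemon billiards in [FH].

In that scheme the neighborhood is covered by a lattice of overlapping rectangles. A "tail bound" controls the leaves cut by remote images of the singularities, and a geometric estimate controls those cut by the first few images. A combinatorial lemma then produces a large cluster of good rectangles, and a density argument ends the proof. The geometric estimate requires the expansion coefficient $\sigma$ to exceed $3$, and the singularity sets of all iterates to be regular.

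We keep the tail bound and replace the other steps by three observations.

1. It suffices to show that $\int|f(x+v)-f(x)|\,dx=o(|v|)$ for invariant $f$. This needs no covering and no combinatorics.
2. By the Sinai–Chernov Ansatz, the singular hypersurfaces left over by the tail bound can be taken *pairwise disjoint*. So we never study how they intersect.
3. A single hypersurface cuts the leaves of only one family. The leaves of the other family cross it, and on one side of it Hopf's argument works.

The shorter proof gives a stronger theorem. The condition $\sigma>3$ becomes $\sigma>1$, which answers a point left open in [LW, §7]. Regularity of the higher singularity sets is not needed. Proper alignment is needed only almost everywhere, which settles a question raised in [HT, §5.1]; an almost everywhere transversality condition appears in [Ch].

Apart from classical analysis and ergodic theory, we quote only the existence and absolute continuity of local invariant manifolds (Theorem 5.1), on which [LW] also relies. Several ideas are borrowed, although all are proved here in full.

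- The computation in Lemma 2.1 comes from [W] and [LW, §4].
- The growing of unstable manifolds in §5 follows [LW, §9].
- Lemma 6.1 is Hopf's argument in a form familiar in Pesin theory, cf. [RRTU].
- The counting of returns in §8 is that of [LW, §13], whose tail bound descends from [CS].

The new part is §7, together with the choice of the sets $\Gamma$ in §8. A reader who knows [LW] may read §1 and then go to §7. The smooth case is complete at the end of §6.

## §1. A MODEL PROBLEM

This section is only motivation. Let $f$ be a measurable function on a square, with values $0$ and $1$. Suppose that each point lies on a horizontal segment, its unstable leaf, and on a vertical segment, its stable leaf. Suppose also that $f(x)=f(y)$ whenever the unstable leaf of $x$ meets the stable leaf of $y$.

Let $Y_\delta$ be the set of points with a leaf that ends within distance $\delta$. If $|v|<\delta$ and neither $x$ nor $x+v$ is in $Y_\delta$, then $f(x+v)=f(x)$. So if $Y_\delta$ has area $o(\delta)$ away from the sides of the square, the difference quotients of $f$ tend to zero in $L^1$, and $f$ is constant.

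For a discontinuous map the area of $Y_\delta$ is of order $\delta$, since each singularity curve shortens the leaves in a strip around it. However, all but $\varepsilon\delta$ of this area is due to finitely many disjoint arcs. Near an arc which cuts unstable leaves, the stable leaves are long and cross the arc. We can slide $x$ and $x+v$ along their stable leaves to the same side of the arc and compare the values of $f$ there. Thus the arcs contribute nothing, and the estimate $o(|v|)$ survives.

## §2. SECTORS AND MONOTONE MAPS

Let $V_1,V_2$ be transversal Lagrangian subspaces of a $2d$-dimensional linear space with symplectic form $\omega$. For $v=v_1+v_2$, $v_i\in V_i$, put $\mathcal Q(v)=\omega(v_1,v_2)$. The *sector* is $\mathcal C=\{\mathcal Q\ge0\}$, and the complementary sector is $\mathcal C'=\{\mathcal Q\le0\}$.

A linear symplectic map $L$ between two such spaces is *monotone* if $L\mathcal C\subset\mathcal C$. Its expansion coefficient is
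$$\sigma(L)=\inf_{\mathcal Q(v)>0}\sqrt{\mathcal Q(Lv)/\mathcal Q(v)} .$$

**Lemma 2.1.** *If $L$ is monotone, the form $\mathcal Q\circ L-\mathcal Q$ is positive semidefinite. If also $\sigma(L)>1$, it is positive definite.*

*Proof.* In both spaces choose symplectic coordinates with $\mathcal Q(\xi,\eta)=\langle\xi,\eta\rangle$, and write $L(\xi,\eta)=(A\xi+B\eta,\ C\xi+D\eta)$. Symplecticity means that $A^*C$ and $B^*D$ are symmetric and $A^*D-C^*B=I$. Below $\epsilon>0$ is small.

If $A\xi=0$ with $\xi\ne0$, then $\langle B\xi,C\xi\rangle=-|\xi|^2$. Hence $\mathcal Q(L(\xi,\epsilon\xi))=-\epsilon|\xi|^2+O(\epsilon^2)<0$, contrary to monotonicity. So $A$ is invertible. Composing with $\operatorname{diag}(A^{-1},A^*)$, which preserves $\omega$ and $\mathcal Q$, we may assume $A=I$. Then $B$ and $C$ are symmetric and $D=I+CB$. For $v=(\xi,\eta)$ we get
$$\mathcal Q(Lv)-\mathcal Q(v)=\langle B\eta,\eta\rangle+\langle C\zeta,\zeta\rangle,\qquad \zeta=\xi+B\eta. \tag{2.1}$$
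Taking $\eta=0$ gives $C\ge0$. If $B\eta=-s\eta$ with $s>0$ and $\eta\neq0$, then $v=((s-\epsilon)\eta,\eta)\in\mathcal C$ has $\mathcal Q(Lv)=-\epsilon|\eta|^2+O(\epsilon^2)<0$. So $B\ge0$, and the first claim follows.

If $C\xi=0$ for some $\xi\neq0$, take $v=(\xi,\epsilon\xi)$. If $B\eta=0$ for some $\eta\ne0$, take $v=(\epsilon\eta,\eta)$. In both cases $\mathcal Q(v)$ is a positive multiple of $\epsilon$ while (2.1) is $O(\epsilon^2)$, so $\sigma(L)=1$. Thus $\sigma(L)>1$ forces $B,C>0$. ∎

The *characteristic line* of a hyperplane is its $\omega$-orthogonal complement. It lies in the hyperplane.

**Lemma 2.2.** *If the characteristic line of a hyperplane $H$ is spanned by a vector $u$ with $\mathcal Q(u)>0$, then $H\cap\mathcal C$ contains a $d$-dimensional subspace.*

*Proof.* Write $u=u_1+u_2$. For $v\in V_1\cap H$ we have $\omega(v,u_2)=\omega(v,u)=0$, so $\mathcal Q(su+v)=s^2\mathcal Q(u)\ge0$. Since $u\notin V_1$, the subspace $\mathbb Ru+(V_1\cap H)$ has dimension at least $d$. ∎

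## §3. THE HYPOTHESES AND THE MAIN THEOREM

The setting is that of [LW, §7]. Conditions D, E and F concern only the discontinuous case.

**A. The phase space.** In the smooth case $\mathcal M$ is a compact symplectic manifold of dimension $2d$.

In the discontinuous case $\mathcal M$ is a finite disjoint union of *boxes* in the standard symplectic space $\mathbb R^{2d}$. A box is a compact set with connected dense interior and regular boundary. A set is *regular* if it is a finite union of compact pieces of embedded hypersurfaces such that:

- each piece is the closure of its relative interior;
- a point common to two pieces lies on the boundary of one of them;
- the boundaries of the pieces lie in finitely many submanifolds of codimension two.

We write $\mu$ for the symplectic volume and $\|\cdot\|$ for the Riemannian norm. In the discontinuous case this norm is uniformly equivalent to the Euclidean one, so we take it to be Euclidean.

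**B. The map.** In the smooth case $T$ is a smooth symplectomorphism of $\mathcal M$.

In the discontinuous case $\mathcal M$ is divided in two ways into finitely many boxes, $\mathcal M_i^+$ and $\mathcal M_i^-$. Boxes of the same division overlap only along their boundaries. The map $T$ is a symplectomorphism of $\operatorname{int}\mathcal M_i^+$ onto $\operatorname{int}\mathcal M_i^-$ for each $i$. It satisfies the conditions of [KS], which enter only through Theorem 5.1. The singularity set $\mathcal S^\pm$ consists of the points lying in at least two of the boxes $\mathcal M_i^\pm$. Both sets are regular, and $\mu_{\mathcal S}$ denotes their $(2d-1)$-dimensional volume.

We never apply $T$ at boundary points of the boxes. Thus $T^n$, $n\in\mathbb Z$, is a diffeomorphism from an open set $\mathcal D_n$ of full measure onto $\mathcal D_{-n}$, where
$$\mathcal D_0=\operatorname{int}\mathcal M,\qquad \mathcal D_{\pm1}=\bigcup_i\operatorname{int}\mathcal M_i^\pm=\operatorname{int}\mathcal M\setminus\mathcal S^\pm .$$
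In the smooth case $\mathcal D_n=\mathcal M$.

**C. Monotonicity.** Two continuous transversal Lagrangian bundles $V_1,V_2$ are given on an open set $\mathcal O$. In the discontinuous case $\mathcal O=\operatorname{int}\mathcal M$. They define $\mathcal Q$, $\mathcal C(x)$ and $\mathcal C'(x)$. The map $D_xT^n$ is monotone whenever $n\ge1$, $x\in\mathcal D_n$ and $x,T^nx\in\mathcal O$.

By Lemma 2.1, $\mathcal Q(D_xT^nv)$ is nondecreasing in $n$, over those $n$ for which it is defined.

**D. Alignment.** At $\mu_{\mathcal S}$-almost every point of $\mathcal S^-$, the form $\mathcal Q$ is positive on the characteristic line of $\mathcal S^-$. At almost every point of $\mathcal S^+$, it is negative on the characteristic line of $\mathcal S^+$.

**E. Noncontraction.** There is $a>0$ such that, for $n\geq1$, we have $\|D_xT^nv\|\ge a\|v\|$ if $x\in\mathcal D_n$ and $v\in\mathcal C(x)$. Likewise $\|D_xT^{-n}v\|\ge a\|v\|$ if $x\in\mathcal D_{-n}$ and $v\in\mathcal C'(x)$.

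**F. The Sinai–Chernov Ansatz.** Almost every $q\in\mathcal S^-$ belongs to all $\mathcal D_n$, $n\ge0$, and $\mathcal Q(D_qT^nv)\to+\infty$ for every nonzero $v\in\mathcal C(q)$. The same holds with $\mathcal S^+,T^{-1},-\mathcal Q$ in place of $\mathcal S^-,T,\mathcal Q$.

In [LW], condition E is written out for positive time only. It is used there in both directions, since the tail bound is repeated for stable manifolds. The two-sided form is explicit in [DM, Condition L4] and [HT, §5.1].

The hypotheses are symmetric under *time reversal*, which exchanges $T$ with $T^{-1}$, $\mathcal Q$ with $-\mathcal Q$, and $\mathcal S^+$ with $\mathcal S^-$.

**Main Theorem.** *Assume A–C in the smooth case and A–F in the discontinuous case. Let $N\ge1$ and $p\in\mathcal D_N$, with $p,T^Np\in\mathcal O$ and $\sigma(D_pT^N)>1$. Then $p$ has a neighborhood which lies, up to a null set, in one ergodic component of $T$.*

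This contains both Main Theorems of [LW]. There the discontinuous case requires $\sigma(D_pT^N)>3$, alignment at every point, and regularity of the singularity sets of all iterates.

## §4. THE NEIGHBORHOOD AND ITS COORDINATES

By Lemma 2.1 we have $\mathcal Q<\mathcal Q\circ D_pT^N$ as forms on the tangent space at $p$. The mean of these two forms is positive definite on $V_1(p)$ and negative definite on $(D_pT^N)^{-1}V_1(T^Np)$. So it equals $|\xi|^2-|\eta|^2$ in suitable linear coordinates $(\xi,\eta)\in\mathbb R^d\times\mathbb R^d$.

Use these as coordinates centered at $p$, after passing to a Darboux chart in the smooth case. Then $\mu$ is a multiple of Lebesgue measure. For $v=(\xi,\eta)$ put $|v|=\max(|\xi|,|\eta|)$. Balls $\mathcal B(x,r)$, distances $d(\cdot,\cdot)$ and lengths $|\gamma|$ near $p$ refer to this norm.

By continuity there are $\kappa\in(0,1)$ and a ball $\mathcal U$ around $p$ with the following properties. Its closure lies in $\mathcal D_N\cap\mathcal O\cap T^{-N}\mathcal O$, and every vector $v=(\xi,\eta)$ at a point of $\overline{\mathcal U}$ satisfies
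$$\mathcal Q(v)+\kappa|v|^2\ \le\ |\xi|^2-|\eta|^2\ \le\ \mathcal Q(DT^Nv)-\kappa|v|^2 . \tag{4.1}$$
With $\rho=\sqrt{1-\kappa}<1$ this gives
$$\mathcal Q(v)\ge0\ \Rightarrow\ |\eta|\le\rho|\xi|,\qquad \mathcal Q(DT^Nv)\le0\ \Rightarrow\ |\xi|\le\rho|\eta| . \tag{4.2}$$
Fix concentric balls $\mathcal U_0\subset\mathcal U_1\subset\mathcal U$ of strictly increasing radii. We will show that $\mathcal U_0$ lies in one ergodic component.

**Lemma 4.1.** *There are $c_1\ge1$ and $\lambda\in(0,1)$ with the following property. Let $y,T^ny\in\mathcal U$, $n\ge0$, and suppose that at least $k$ of the times $0,\dots,n$ are visits of $y$ to $\mathcal U$. Then $|v|\le c_1\lambda^k|D_yT^nv|$ for all $v\in\mathcal C(y)$.*

*Proof.* Put $v_j=D_yT^jv$ and $q_j=\mathcal Q(v_j)\ge0$. If $j$ is a visit, (4.1) gives $q_j\le|v_j|^2$ and
$$q_{j+N}\ge q_j+2\kappa|v_j|^2\ge(1+2\kappa)q_j .$$
In particular $q_N\ge2\kappa|v|^2$. Starting from $0$, we can select at least $k/N$ visits spaced at least $N$ apart. Hence $q_{n+N}\ge2\kappa(1+2\kappa)^{k/N-1}|v|^2$. On the other hand $q_{n+N}\le\text{const}\,|v_n|^2$, because $\mathcal Q\circ DT^N$ is continuous over $\overline{\mathcal U}$. ∎

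**Remark 4.2.** Give the point $T^Nz$ the coordinates of $z$, with $\xi$ and $\eta$ exchanged. Then (4.1) becomes the same inequality for $T^{-1}$ and $-\mathcal Q$ on $T^N\mathcal U$. Lemma 4.1, §5 and §8 use only (4.1) and the smoothness of the coordinates near $\overline{\mathcal U}$. So each result proved there for unstable manifolds has a stable counterpart in $T^N\mathcal U$, which we carry back to $\mathcal U$ by $T^{-N}$.

## §5. UNSTABLE DISCS IN THE NEIGHBORHOOD

Almost every $z\in\mathcal U$ visits $\mathcal U$ with positive frequency. By Lemma 4.1 all nonzero vectors of $V_1(z)$ then have a positive Lyapunov exponent. Together with time reversal, this shows that $T$ has $d$ positive and $d$ negative exponents almost everywhere on $\Lambda=\bigcup_nT^n\mathcal U$. So the following theorem applies.

**Theorem 5.1** (Pesin [P]; Katok and Strelcyn [KS, Parts I and II]). *After an invariant null set is removed from $\Lambda$, each $x\in\Lambda$ lies on an embedded open $d$-dimensional $C^1$ disc $V^s(x)\subset\bigcap_{n\ge0}\mathcal D_n$, with these properties.*

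1. *As $n\to+\infty$, $\operatorname{diam}T^nV^s(x)\to0$, and $\|DT^nv\|\to0$ for every $v$ tangent to $V^s(x)$.*
2. *$\Lambda$ is a countable union of measurable sets, the Pesin sets. On each of them $V^s(x)$ is continuous in $x$ in the $C^1$ topology, and the inner distance from $x$ to the boundary of $V^s(x)$ is bounded away from zero.*
3. *(Absolute continuity.) A given null set meets $V^s(x)$ in zero $d$-volume for almost every $x$. If $E$ is a subset of positive measure of a Pesin set, and a $d$-dimensional $C^1$ disc $\Delta$ meets every $V^s(x)$, $x\in E$, transversally, then the intersection points do not form a null subset of $\Delta$.*

*The same holds for $T^{-1}$, with discs $V^u(x)$.*

We consider only points $z\in\mathcal U\cap\Lambda$ which are recurrent in both directions of time; almost all points of $\mathcal U$ are. For $n\geq0$ define embedded submanifolds through $z$ by
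$$W^u_n(z)=T^n\big(V^u(T^{-n}z)\cap\mathcal D_n\big),\qquad W^s_n(z)=T^{-n}\big(V^s(T^nz)\cap\mathcal D_{-n}\big).$$

Let $v$ be tangent to $W_n^u(z)$. As $j\to+\infty$ the vectors $DT^{-j}v$ tend to zero, and infinitely many of them are based in $\mathcal U$. Since $\mathcal Q(DT^{-j}v)$ is nonincreasing in $j$, we conclude that
$$\mathcal Q(DT^{-j}v)\ge0\quad\text{for all } j\ge0 \text{ for which it is defined.} \tag{5.1}$$
Likewise $\mathcal Q(DT^jv)\le0$ for $v$ tangent to $W^s_n(z)$.

An *unstable disc* of $z=(z_1,z_2)$ of radius $r$ is a $C^1$ graph $\eta=\psi(\xi)$ over $\{|\xi-z_1|<r\}$ which passes through $z$ and lies in $\mathcal U\cap W^u_n(z)$ for some $n$. A *stable disc* is a graph $\xi=\psi(\eta)$ over $\{|\eta-z_2|<r\}$, defined in the same way with $W_n^s(z)$. By (4.2), $\|D\psi\|\le\rho$ in both cases.

Fix $\delta_0>0$ with $c_1\delta_0<d(\mathcal U_1,\partial\mathcal U)$.

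**Lemma 5.2.** *Let $\gamma$ be a curve in $\mathcal U\cap W^u_n(z)$ starting at $z\in\mathcal U_1$, with $|\gamma|\le\delta_0$. Suppose that $T^{-j}z\in\mathcal U_1$, and that $T^{-i}z\in\mathcal U_1$ for $k$ values of $i\in\{0,\dots,j\}$. Then $T^{-j}\gamma\subset\mathcal U$ and $|T^{-j}\gamma|\le c_1\lambda^k|\gamma|$.*

*Proof.* By (5.1) and Lemma 4.1, an initial arc of $T^{-j}\gamma$ lying in $\mathcal U$ has length at most $c_1\delta_0$. So it cannot reach $\partial\mathcal U$, and $T^{-j}\gamma\subset\mathcal U$. The same holds at each of the $k$ visits. Now apply Lemma 4.1 at every point of $T^{-j}\gamma$. ∎

**Lemma 5.3.** *For almost every $z\in\mathcal U_1$ and every $\delta\in(0,\delta_0]$, one of the following holds. In the smooth case it is always* (i).

(i) *The point $z$ has an unstable disc of radius $\delta$.*

(ii) *There is a half-open curve $\gamma$ in some $\mathcal U\cap W^u_n(z)$, with $|\gamma|<\delta$, which starts at $z$ and tends to a point $T^mq\in\mathcal U$, where $m\ge0$ and $q\in\mathcal S^-\cap\mathcal D_m$.*

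*Proof.* Almost every $z\in\mathcal U_1$ returns infinitely often in the past to the intersection of $\mathcal U_1$ with one Pesin set. By Lemma 5.2 and Theorem 5.1(2), we can fix such a return time $-n$ with the following property. If $\gamma$ is a curve in $\Sigma=\mathcal U\cap W_n^u(z)$ starting at $z$, with $|\gamma|\le\delta_0$, then $T^{-n}\gamma$ is too short to approach the boundary of $V^u(T^{-n}z)$.

By (4.2) and (5.1), the projection of $\Sigma$ to the $\xi$-space is a local diffeomorphism. So two continuous sections over a convex set coincide if they agree at one point. Hence there is a largest $r\le\delta$ such that $\Sigma$ contains an unstable disc of $z$ of radius $r$.

Suppose that $r<\delta$. The disc is a Lipschitz graph, so it extends over the closed ball, and the extension lies in $\mathcal U$. If all its boundary points were in $\Sigma$, the local sections at these points would extend the disc to a larger radius. So some boundary point $z'$ is not in $\Sigma$. Let $\gamma$ be the lift to the disc of the radius leading to $z'$. Then $|\gamma|=r$.

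By the choice of $n$, the curve $T^{-n}\gamma$ tends to a point of $V^u(T^{-n}z)$. If $z'$ were in $\mathcal D_{-n}$, this point would be $T^{-n}z'\in\mathcal D_n$, and $z'$ would be in $\Sigma$. Hence $z'\notin\mathcal D_{-n}$, which is impossible in the smooth case. In the discontinuous case $z'\in\mathcal D_{-m}\setminus\mathcal D_{-m-1}$ for some $0\le m<n$. Then $q=T^{-m}z'$ lies in $\operatorname{int}\mathcal M\setminus\mathcal D_{-1}\subset\mathcal S^-$. ∎

## §6. LOCAL ERGODICITY: THE SMOOTH CASE

Everything in this section except its last proof holds in both cases.

Fix a continuous function $\varphi$ on $\mathcal M$ and a real number $t$. On $\bigcap_{n\ge0}\mathcal D_{\pm n}$ let $f^\pm$ be the indicator function of the set where
$$\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi(T^{\pm j}x)>t .$$
Both functions are invariant. The function $f^+$ is constant on each $V^s(x)$, and $f^-$ is constant on each $V^u(x)$. By Birkhoff's theorem $f^+=f^-$ almost everywhere. Put $f=f^+$.

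*It suffices to prove that $f$ is almost everywhere constant on $\mathcal U_0$.* Indeed, as $t$ is arbitrary, the time average of $\varphi$ is then almost everywhere constant on $\mathcal U_0$. Time averages of continuous functions are $L^1$-dense among invariant functions. So every invariant set has zero or full measure in $\mathcal U_0$.

**Lemma 6.1.** *There is a set $X\subset\mathcal U$ of full measure such that $f(x)=f(y)$ whenever $x,y\in X$ and an unstable disc of $x$ meets a stable disc of $y$.*

*Proof.* Almost every $z\in\Lambda$ has the following three properties, the second by Theorem 5.1(3).

(a) $f^+(z)=f^-(z)$.

(b) $f^+$ is defined and equal to $f^-$ almost everywhere on $V^u(z)$.

(c) For some Pesin set $P\ni z$, every neighborhood of $z$ meets $P\cap\{f^+=f^+(z)\}$ in positive measure.

Let $X$ consist of the points of $\mathcal U$ all of whose iterates have these properties.

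Suppose the two discs meet at $w\in W_n^u(x)\cap W^s_m(y)$. They are transversal there, since $\rho<1$. Take a small disc around $T^{-n}w$ in $V^u(T^{-n}x)\cap\mathcal D_{n+m}$, and let $\Delta$ be its image under $T^{n+m}$. By (a), (b) and invariance, $f^+=f(x)$ almost everywhere on $\Delta$.

The disc $\Delta$ meets $V^s(T^my)$ transversally. So it meets $V^s(y')$ transversally for all $y'$ near $T^my$ in the Pesin set given by (c). By (c) and absolute continuity, $f^+=f(y)$ on a subset of $\Delta$ which is not null. Hence $f(x)=f(y)$. ∎

**Lemma 6.2.** *Let $\psi^u$ and $\psi^s$ be $\rho$-Lipschitz maps on $\{|\xi-x_1|<r\}$ and $\{|\eta-y_2|<r\}$, whose graphs pass through $x=(x_1,x_2)$ and $y=(y_1,y_2)$ respectively. If $|x-y|<(1-\rho)r$, the graphs meet.*

*Proof.* Put $r'=|x-y|/(1-\rho)<r$. Since $\rho r'+|x-y|=r'$, the two maps send the closed balls of radius $r'$ around $x_1$ and $y_2$ into each other. The contraction $\psi^s\circ\psi^u$ therefore has a fixed point. ∎

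*Proof of the Main Theorem in the smooth case.* By Lemma 5.3 and its stable version, almost every point of $\mathcal U_1$ has both discs of a fixed radius $\delta>0$. By Lemmas 6.1 and 6.2, $f$ takes the same value at any two such points of $X$ which are less than $(1-\rho)\delta$ apart. So $f$ is almost everywhere constant on the connected set $\mathcal U_1$. ∎

## §7. LOCAL ERGODICITY: THE DISCONTINUOUS CASE

Call a compact set $\Gamma\subset\overline{\mathcal U}$ *horizontal* if to each $w\in\Gamma$ one can attach a linear form
$$\ell_w(\xi,\eta)=\langle g,\xi\rangle+\langle e,\eta\rangle,\qquad |g|\le|e|=1, \tag{7.1}$$
so that $\ell_w(w'-w)=o(|w'-w|)$ uniformly in $w,w'\in\Gamma$. *Vertical* sets are defined by exchanging $\xi$ and $\eta$. Note that $|\ell_w(v)|\le2|v|$.

**Theorem 7.1 (Tail Bound).** *For every $\varepsilon>0$ there are disjoint compact sets $\Gamma^u$ and $\Gamma^s$, horizontal and vertical respectively, with the following property. For every sufficiently small $\delta$ there is a set $Y$ with $\mu(Y)\le\varepsilon\delta$ such that each $z\in\mathcal U_1\setminus Y$ has an unstable disc of radius $\min(\delta,d(z,\Gamma^u))$ and a stable disc of radius $\min(\delta,d(z,\Gamma^s))$.*

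Here radius zero means that nothing is required. We prove this theorem in §8, and first derive the Main Theorem from it.

Fix $\varepsilon$, and add the null set $\mathcal U\setminus X$ to $Y$. Put
$$\theta=1-\rho,\qquad b=\theta^2/50 .$$

**Lemma 7.2.** *The following holds for all sufficiently small $\delta$ and all $x\in\mathcal U_0$. If*
$$\mu\big(Y\cap\mathcal B(x,2\delta)\big)<\mu\big(\mathcal B(x,b\delta)\big), \tag{7.2}$$
*then $f$ is constant on $\mathcal B(x,b\delta)\setminus Y$.*

*Proof.* For small $\delta$ the ball $\mathcal B(x,3\delta)$ lies in $\mathcal U_1$ and misses one of the sets $\Gamma^u,\Gamma^s$. The two cases are symmetric, so suppose it misses $\Gamma^s$. Then every point of $\mathcal B(x,2\delta)\setminus Y$ has a stable disc of radius $\delta$.

There is a form $\ell$ of type (7.1) such that
$$\ell(w-x)\le b\delta\quad\text{for all } w\in\Gamma^u\cap\mathcal B(x,3\delta). \tag{7.3}$$
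If this intersection is empty, any such form will do. Otherwise pick $w_0$ in it and take $\ell=\pm\ell_{w_0}$, with the sign chosen so that $\ell(w_0-x)\le0$. Then (7.3) holds for small $\delta$, uniformly in $x$, because $\Gamma^u$ is horizontal.

Consider the convex set
$$\Omega=\{w\in\mathcal B(x,\delta)\ :\ \ell(w-x)\ge\theta\delta/4\}.$$
By (7.2), for each $w\in\Omega$ we can choose a point $w^*\in\mathcal B(w,b\delta)\setminus Y$. By (7.3),
$$d(w^*,\Gamma^u)\ge\tfrac12(\theta/4-3b)\delta\ge r,\qquad\text{where } r=\theta\delta/16 .$$
So $w^*$ has both discs of radius $r$. Also $3b\delta<(1-\rho)r$. Hence Lemmas 6.1 and 6.2 give $f(w_1^*)=f(w_2^*)$ whenever $|w_1-w_2|<b\delta$. As $\Omega$ is connected, $f(w^*)$ has the same value for all $w\in\Omega$.

Now let $y\in\mathcal B(x,b\delta)\setminus Y$. Move along the stable disc of $y$ until the coordinate $\eta$ has changed by $\frac\delta2e$, where $e$ is the unit vector in the form $\ell$. The coordinate $\xi$ changes by at most $\rho\delta/2$. So the point $w$ we reach lies in $\mathcal B(x,\delta)$ and satisfies
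$$\ell(w-x)\ge(1-\rho)\delta/2-2b\delta\ge\theta\delta/4 .$$
Thus $w\in\Omega$. The stable disc of $y$ contains a graph of radius $r$ centered at $w$. By Lemma 6.2 this graph meets the unstable disc of $w^*$. Therefore $f(y)=f(w^*)$, a value which does not depend on $y$. ∎

*Proof of the Main Theorem in the discontinuous case.* Let $v\neq0$ be a small vector and put $\delta=2|v|/b$. If $x\in\mathcal U_0$ and $f(x+v)\ne f(x)$, then by Lemma 7.2 either $x\in Y$, or $x+v\in Y$, or (7.2) fails. By Fubini's theorem,
$$\int_{\mathcal U_0}\mu\big(Y\cap\mathcal B(x,2\delta)\big)\,d\mu(x)\le\mu(Y)\,\mu\big(\mathcal B(p,2\delta)\big).$$
So (7.2) fails on a set of measure at most $(2/b)^{2d}\mu(Y)$. Consequently
$$\int_{\mathcal U_0}|f(x+v)-f(x)|\,d\mu(x)\le\big(2+(2/b)^{2d}\big)\,\frac2b\,\varepsilon|v|$$
for all sufficiently small $v$.

The number $b$ does not depend on $\varepsilon$, and $\varepsilon$ is arbitrary. So the integral is $o(|v|)$, and all distributional derivatives of $f$ vanish in $\mathcal U_0$. Hence $f$ is almost everywhere constant in this ball. ∎

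## §8. PROOF OF THE TAIL BOUND

We first treat one direction of time.

**Proposition 8.1.** *Let $\varepsilon>0$ and $l\ge0$. There is a horizontal set $\Gamma\subset\mathcal D_l$, disjoint from $\mathcal D_{-n}$ for some $n\geq1$, with the following property. For all small $\delta$, every $z\in\mathcal U_1$ outside a set of measure at most $\varepsilon\delta$ has an unstable disc of radius $\min(\delta,d(z,\Gamma))$.*

*Proof of Theorem 7.1.* The stable version of the proposition (Remark 4.2) gives a vertical set $\Gamma^s$ which is disjoint from $\mathcal D_l$ for some $l\geq1$. With this $l$, the proposition gives a horizontal set $\Gamma^u\subset\mathcal D_l$. The two sets are disjoint. Use $\varepsilon/2$ both times, and let $Y$ be the union of the two exceptional sets. ∎

Write $Z^r$ for the closed Euclidean $r$-neighborhood of a set $Z$. There is a constant $c_2$ such that, for every compact $Z\subset\mathcal S^-$,
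$$\limsup_{r\to0}\ \mu(Z^r)/r\le c_2\,\mu_{\mathcal S}(Z). \tag{8.1}$$
To see this, cover $\mathcal S^-$ by finitely many compact sets, each lying in a chart which flattens the hypersurface containing it. For a compact $Z$ in a hyperplane, $Z^r$ is contained in the product of $[-r,r]$ with the $r$-neighborhood of $Z$ in the hyperplane. The volume of the latter neighborhood decreases to that of $Z$.

*Proof of Proposition 8.1.* Let $h\in(0,1)$, to be fixed at the end.

**The set $\Gamma$.** For $M\ge1$ consider the following open condition on a point $y\in\mathcal D_M$:
$$\mathcal Q(D_yT^Mv)>h^{-2}\|v\|^2\quad\text{for all nonzero }v\in\mathcal C(y). \tag{8.2}$$
Let $G_M$ be the set of points of $\mathcal S^-\cap\mathcal D_{M+l}$ which lie on the boundary of no piece, satisfy the alignment condition in D, and satisfy (8.2). It is a hypersurface, relatively open in $\mathcal S^-$.

For almost every $q\in\mathcal S^-$, the continuous functions $v\mapsto\mathcal Q(D_qT^Mv)$ increase with $M$ to $+\infty$ on the compact set of unit vectors of $\mathcal C(q)$, by F. By Dini's theorem they do so uniformly. So almost every $q$ belongs to $G_M$ for all large $M$. We can therefore fix $M$, and a relatively open set $G$ with compact closure $K\subset G_M$, such that the compact set $Z=\mathcal S^-\setminus G$ has $\mu_{\mathcal S}(Z)<h$. Put
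$$\Gamma=\overline{\mathcal U}\cap\bigcup_{m=0}^MT^mK .$$

The compact set $T^mK$ lies in $\mathcal D_l$ and in $\mathcal D_{-m}\setminus\mathcal D_{-m-1}$. So these sets are *pairwise disjoint*, and $\Gamma$ is contained in $\mathcal D_l$ and misses $\mathcal D_{-M-1}$.

Let $w\in\Gamma\cap T^mK$. By Lemma 2.2 and monotonicity, the tangent hyperplane of $T^mG_M$ at $w$ contains a $d$-dimensional subspace of $\mathcal C(w)$. By (4.2) this subspace is a graph $\eta=F\xi$ with $\|F\|\le\rho$. The hyperplane is therefore the kernel of a form $\langle g,\xi\rangle+\langle e,\eta\rangle$ with $g=-F^*e$, and we may normalize $|e|=1$. A $C^1$ hypersurface is approximated by its tangent hyperplanes uniformly on compact subsets. As the sets $T^mK$ are a positive distance apart, $\Gamma$ is horizontal.

**The exceptional points.** Let $\delta$ be small. Suppose that $z\in\mathcal U_1$ has no unstable disc of radius $\min(\delta,d(z,\Gamma))>0$. Outside a null set, Lemma 5.3 gives a curve $\gamma$, shorter than this radius, from $z$ to a point $T^mq$ with $q\in\mathcal S^-$. This point is not in $\Gamma$. So either $q\in Z$, or else $q\in K$ and $m>M$.

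Put $y=T^{-m}z$. Let $k\ge1$ be the number of visits of $y$ to $\mathcal U_1$ at the times $0,\dots,m$. The curve $T^{-m}\gamma$ runs from $y$ to $q$, and by (5.1) it is tangent to the sectors. Apply Lemma 5.2 back to the first of the $k$ visits, and condition E to the time before that visit. We find that $T^{-m}\gamma$ has Euclidean length at most $c_3\lambda^k\delta$, where $c_3$ depends only on $\mathcal U$, $c_1$ and $a$.

Suppose that $q\in K$ and $m>M$. If $\delta$ is small, (8.2) holds throughout the $c_3\delta$-neighborhood of $K$, and hence along $T^{-m}\gamma$. A tangent vector $v$ of this curve then satisfies
$$h^{-2}\|v\|^2\le\mathcal Q(DT^Mv)\le\mathcal Q(DT^mv)\le|DT^mv|^2,$$
the last step by (4.1). So in this case the length of $T^{-m}\gamma$ is also at most $h\delta$.

In both cases $y$ belongs to
$$E_k=Z^{\,c_3\lambda^k\delta}\ \cup\ (\mathcal S^-)^{\min(c_3\lambda^k,\,h)\,\delta}.$$
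By (8.1), once $\delta$ is small we have for all $k$
$$\mu(E_k)\le\text{const}\,\big(h\lambda^k+\min(\lambda^k,h)\big)\,\delta\le\text{const}\,\sqrt{h\lambda^k}\;\delta,$$
with constants independent of $h$, $k$ and $\delta$.

Let $E_{k,m}$ be the set of points of $E_k\cap\mathcal D_m$ whose $k$-th visit to $\mathcal U_1$ occurs at time $m$. We have shown that almost every exceptional $z$ lies in some $T^mE_{k,m}$. For fixed $k$ the sets $E_{k,m}$ are disjoint, and $T$ preserves $\mu$. So the exceptional points lie in a set of measure at most
$$\sum_{k\geq1}\sum_{m\geq0}\mu(E_{k,m})\le\sum_{k\geq1}\mu(E_k)\le\text{const}\,\sqrt h\;\delta .$$
It remains to choose $h$ so that $\text{const}\,\sqrt h\le\varepsilon$. ∎

## REFERENCES

[BG] K. Burns, M. Gerber, *Continuous invariant cone families and ergodicity of flows in dimension three*, Ergodic Theory Dynam. Systems **9** (1989), 19–25.

[Ch] N. I. Chernov, *On local ergodicity in hyperbolic systems with singularities*, Funct. Anal. Appl. **27** (1993), 51–54.

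[CS] N. I. Chernov, Ya. G. Sinai, *Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls*, Russian Math. Surveys **42** (1987), no. 3, 181–207.

[DM] G. Del Magno, R. Markarian, *A local ergodic theorem for non-uniformly hyperbolic symplectic maps with singularities*, Ergodic Theory Dynam. Systems **33** (2013), 983–1007; arXiv:1010.1229.

[FH] W. Fan, B. Hasselblatt, *Strictly convex ergodic billiards*, arXiv:2610.28247.

[H] E. Hopf, *Statistik der geodätischen Linien in Mannigfaltigkeiten negativer Krümmung*, Ber. Verh. Sächs. Akad. Wiss. Leipzig **91** (1939), 261–304.

[HT] M. Hofbauer-Tsiflakos, *Certain systems of three falling balls satisfy the Chernov–Sinai Ansatz*, arXiv:2009.05543.

[K] A. Katok, with the collaboration of K. Burns, *Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems*, Ergodic Theory Dynam. Systems **14** (1994), 757–785.

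[KS] A. Katok, J.-M. Strelcyn, with the collaboration of F. Ledrappier and F. Przytycki, *Invariant manifolds, entropy and billiards; smooth maps with singularities*, Lecture Notes in Math. 1222, Springer, 1986.

[KSS] A. Krámli, N. Simányi, D. Szász, *A "transversal" fundamental theorem for semi-dispersing billiards*, Comm. Math. Phys. **129** (1990), 535–560.

[LW] C. Liverani, M. P. Wojtkowski, *Ergodicity in Hamiltonian systems*, Dynamics Reported (N.S.) **4**, Springer, 1995, 130–202; arXiv:math/9210229.

[P] Ya. B. Pesin, *Families of invariant manifolds corresponding to nonzero characteristic exponents*, Math. USSR-Izv. **10** (1976), 1261–1305.

[RRTU] F. Rodriguez Hertz, J. Rodriguez Hertz, A. Tahzibi, R. Ures, *New criteria for ergodicity and nonuniform hyperbolicity*, Duke Math. J. **160** (2011), 599–629; arXiv:0907.4539.

[S] Ya. G. Sinai, *Dynamical systems with elastic reflections*, Russian Math. Surveys **25** (1970), no. 2, 137–189.

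[W] M. P. Wojtkowski, *Systems of classical interacting particles with nonvanishing Lyapunov exponents*, in Lyapunov Exponents, Lecture Notes in Math. 1486, Springer, 1991, 243–262.
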